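\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{{\bf R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}
\title{Recovering perturbations of a polyharmonic operator at the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that boundary data determine a perturbation of $(-\Delta)^m$, $m\ge2$, by terms of
order at most $m$, in every dimension $d\ge3$. When $d>2m$, the coefficient of order $k$ need
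only lie in the scale-invariant space $W^{k-m,d/m}$. This proves a conjecture of Brown, Faraco
and Gauthier and extends it to terms of order $m$ and to dimensions $d\le 2m$.
\end{abstract}

\section{Introduction}

Let $m\ge2$ and $d\ge3$, and let $\Omega\subset\R^d$ be a bounded domain with smooth boundary.
We study the inverse boundary value problem for
\begin{equation}\label{e:op}
L=(-\Delta)^m+\sum_{k=0}^m A^{(k)}\cdot D^k ,
\end{equation}
where $A^{(k)}$ is a distribution whose values are complex symmetric tensors of order $k$.
Fix an exponent $p$ with
\begin{equation}\label{e:p}
p=d/m\ \text{ if } d>2m,\qquad 2<p<\infty\ \text{ if } d=2m,\qquad p=2\ \text{ if } d<2m .
\end{equation}
The notation in our main theorem is explained in section \ref{s:not}.

\begin{theorem}\label{t:main}
Let $L_1,L_2$ be as in \eqref{e:op}, with coefficients
$A_1^{(k)},A_2^{(k)}\in\tilde W^{k-m,p}(\Omega)$ for $k=0,\dots,m$. Suppose that their bilinear
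forms are equal, in the sense that
\begin{equation}\label{e:forms}
\sum_{k=0}^m\langle (A_1^{(k)}-A_2^{(k)})\cdot D^ku_1,u_2\rangle=0
\end{equation}
for all weak solutions $u_1,u_2\in H^m(\Omega)$ of $L_1u_1=0$ and $L_2^tu_2=0$. Then
$A_1^{(k)}=A_2^{(k)}$ for $k=0,\dots,m$.
\end{theorem}

The case $d>2m$ with $A_1^{(m)}=A_2^{(m)}=0$ is the sharp result conjectured by Brown, Faraco
and Gauthier \cite[\S5.4]{BFG}. Our hypothesis on the coefficients is the one they use to define
weak solutions, and no smallness is required. The table compares results for coefficients in
$W^{k-s,p}$ which vanish for $k>k_0$.

\begin{center}
\begin{tabular}{lcc}
 & $k_0$ & $s$\\ \hline
Assylbekov, Iyer \cite{AI} & $1$ & $s<m/2$\\
Brown, Gauthier \cite{BG}, $m\ge4$ & $1$ & $s<m/2+1$\\
Brown, Faraco, Gauthier \cite{BFG} & $\lfloor m/2\rfloor-1$ & $s<m/2+1$\\
Brown, Faraco, Gauthier \cite{BFG}, $m$ odd & $(m-1)/2$ & $s=(m+1)/2$\\
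Theorem \ref{t:main} & $m$ & $s=m$
\end{tabular}
\end{center}

\noindent
The theorem of \cite{BFG} also asks for $p\ge2$ and $p>d/(m-s)$, so it is contained in
Theorem \ref{t:main}.

Uniqueness for first order perturbations of $(-\Delta)^m$ goes back to Krupchyk, Lassas and
Uhlmann \cite{KLU}. For smooth coefficients, higher order terms, including certain terms of
order $m$, were recovered in \cite{BhG,BKS,BK}. Krupchyk and Uhlmann \cite{KU} treated
potentials in $L^{d/2m}$ for $d>2m$. By Sobolev embedding, Theorem \ref{t:main} allows
$A^{(k)}\in L^{d/(2m-k)}$ for all $k$ in those dimensions.

For the Laplacian, Haberman and Tataru \cite{HT} refined the complex geometrical optics (CGO)
method of Sylvester and Uhlmann \cite{SU} by averaging over the exponent, and Haberman \cite{H}
reached the critical regularity for $d=3,4$. Chen, Jiang, Liu and Tao \cite{CJLT} recently
settled the critical Calder\'on problem in all higher dimensions. They use Hilbert--Schmidt
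bounds to construct CGO solutions subject to finitely many linear conditions. We borrow this
idea, as well as the averaging of \cite{HT}.

The papers above recover the Fourier transform of the coefficients or a ray transform of them.
We study instead the map which sends a solution for $L_1$ to the solution for $L_2$ with the
same Cauchy data. The main step shows that at almost every point this map depends on only
finitely many Taylor coefficients. The proof compares two dimensions. A Carleman estimate with
a linear weight of slope $\tau$ holds, with a loss $e^{C\lambda}$, after we impose
$o((\tau/\lambda)^{d-2})$ linear conditions. On the other hand, about $\tau/\lambda$ such weights
suffice to separate about $(\tau/\lambda)^{d-1}$ point sources on a hyperplane.

Our Carleman estimate is modelled on Wolff's method \cite{W} of varying the linear weight in
unique continuation. In place of Wolff's lemma on measures, we use a convex weight obtained
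from the Schr\"odinger system of entropic optimal transport (see \cite{Beu}). This weight does
not depend on the function being estimated, which makes it possible to count dimensions.

Section \ref{s:not} fixes notation and section \ref{s:carl} proves the Carleman estimates.
Section \ref{s:local} contains the main step. In section \ref{s:cgo} we use CGO solutions to show
that the map is multiplication by a function, and section \ref{s:uniq} completes the proof.
Appendix \ref{s:app} treats Taylor expansions of solutions.

We write $a\lesssim b$ for $a\le Cb$, and $a\preceq b$ for $a\le C\tau^Cb$, with $C$ independent
of the large parameters.

\section{Notation}\label{s:not}

We put $D=-i\nabla$ and $H^s=W^{s,2}$, and all pairings are bilinear. The space
$\tilde W^{s,p}(\Omega)$ consists of the elements of $W^{s,p}(\R^d)$ supported in $\bar\Omega$.
By \eqref{e:p}, we have $p\ge2$ and $mp\ge d$. The Sobolev and H\"older inequalities give
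\begin{equation}\label{e:sob}
\int_U|f|\,|\partial^\beta u|\,|\partial^\alpha v|\lesssim
\|f\|_{L^p(U)}\|u\|_{H^m(U)}\|v\|_{H^m(U)},\qquad|\alpha|+|\beta|\le m,
\end{equation}
on each bounded Lipschitz domain $U$. Thus $vD^ku\in W^{m-k,p'}(\Omega)$ for
$u,v\in H^m(\Omega)$, and $\langle A^{(k)}\cdot D^ku,v\rangle$ is the pairing of $A^{(k)}$ with
this product. A dilation shows that \eqref{e:sob} fails if $p<d/m$.

Let $B$ be the unit ball. After a dilation we may assume $\bar\Omega\subset\frac12B$. We write
$\tilde H^{\pm m}=\tilde W^{\pm m,2}(B)$. We call $L=(-\Delta)^m+V$ \emph{admissible} if
\[
\langle Vu,v\rangle=\sum_{|\alpha|+|\beta|\le m}\int_B f_{\alpha\beta}\,
\partial^\beta u\,\partial^\alpha v,\qquad f_{\alpha\beta}\in L^p(B).
\]
The entries of $A^{(k)}$ are sums of derivatives of order at most $m-k$ of $L^p$ functions
supported in $B$, so $L_1$ and $L_2$ are admissible. The transpose of an admissible operator is
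admissible. Approximating the $f_{\alpha\beta}$ by bounded functions shows that
$V:H^m\to H^{-m}$ is compact. A \emph{majorant} of $L$ is a nonnegative $F\in L^1(\R^d)$ with
$F\ge1$ on $3B$ and $F\ge|f_{\alpha\beta}|^p$ for all $\alpha,\beta$. Constants in this section
and the next depend on $F$ only through a bound for $\|F\|_1$.

Let $\tau\ge d$ be a power of two, and let $Q$ run over the dyadic cubes of side $1/\tau$. Put
\[
\eta(\tau)=\sup_Q\int_QF,\qquad
\mu_\tau=\Big(\tau^d\int_QF\Big)^{1/(mp)}\ \text{ on }Q,\qquad W=\mu_\tau^{m/2}.
\]
Then $\eta(\tau)\to0$ as $\tau\to\infty$, $1\le W\lesssim\tau^{m/2}$ on $2B$, and
$\|W\|_{L^4(2B)}\lesssim1$. Let $Ju=(\tau^{-|\alpha|}\partial^\alpha u)_{|\alpha|\le m}$. For a
weight $\phi$ with Lipschitz constant at most $10\tau$, for $u\in H^m(2B)$ and for
$q\in\tilde H^{-m}$, define
\[
\|u\|_\phi=\|We^\phi Ju\|_{L^2(2B)},\qquad
\|q\|^*_\phi=\sup\{|\langle q,u\rangle|:\|u\|_{-\phi}\le1\}.
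\]
Weights are written as functions of $y$. By the Riesz theorem, $q=J^t(We^{-\phi}{\bf q})$, where
${\bf q}\in L^2(2B)$ depends linearly on $q$ and $\|{\bf q}\|_2=\|q\|_\phi^*$. Rescaling
\eqref{e:sob} to each cube $Q$ and summing gives, with a constant $C_0\ge1$,
\begin{equation}\label{e:V}
\|Vu\|_\phi^*\le C_0\tau^m\|u\|_\phi .
\end{equation}
On the right we need only integrate over cubes which meet the support of some $f_{\alpha\beta}$.

We use the following elementary facts without comment. We have $\|Lu\|^*_\phi\preceq\|u\|_\phi$.
A cutoff $\chi$ with $|\partial^\alpha\chi|\lesssim\tau^{|\alpha|}$ acts boundedly in both norms.
Consequently, $\|q\|^*_\phi\lesssim\|q\|^*_{\phi'}$ if $\phi\le\phi'$ on $\supp q$. Also,
$\|[L,\chi]u\|^*_\phi\preceq\|u\|_\phi$, where the last norm may be restricted to the
$1/\tau$-neighborhood of $\supp\nabla\chi$.

Finally, \emph{polyharmonic} means annihilated by $\Delta^m$. We fix a radial
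$\kappa\in C_c^\infty(\frac12B)$ with $\int\kappa=1$ and $\int|y|^{2j}\kappa=0$ for $0<j<m$, and put
$\kappa_\rho=\rho^{-d}\kappa(\cdot/\rho)$. By Pizzetti's formula, convolution with $\kappa_\rho$
reproduces polyharmonic functions. We measure local size by
\[
|u|_{x,\rho}^2=\sum_{|\alpha|\le m}\rho^{2|\alpha|-d}\int_{B(x,\rho)}|\partial^\alpha u|^2 .
\]

\section{Carleman estimates on subspaces of finite codimension}\label{s:carl}

Put $\varepsilon=1/(4d)$, $\varpi(t)=\min(t,1/t)^\varepsilon$ and
\[
\cE(\lambda,\tau)=\int F(y)\,\varpi(\mu_\tau(y)/\lambda)\,dy .
\]
Let ${\mathcal A}$ be the shell $\{\theta\in\R^d:\tau/4\le|\theta|\le4\tau\}$.

\begin{proposition}\label{p:carl}
Suppose that $\eta(\tau)$ is sufficiently small and $1\le\lambda\le\tau/8$. There are a function
$\psi$ with $\psi(0)=0$ and $|\nabla\psi|\le\lambda$, and a measurable $R\ge0$ with
\begin{equation}\label{e:R}
\tau^{-d}\int_{\mathcal A}R(\theta)\,d\theta\lesssim(\tau/\lambda)^{d-2}\cE(\lambda,\tau),
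\end{equation}
such that the following hold for $\theta\in{\mathcal A}$, $\phi=\theta\cdot y+\psi$, and every
admissible $L$ with majorant $F$.

(a) We have $\tau^m\|w\|_\phi\le\|Lw\|_\phi^*$ for $w$ in a closed subspace
$Z_\theta\subset\tilde H^m$ of codimension at most $R(\theta)$.

(b) For $q$ in a subspace of $\tilde H^{-m}$ of codimension at most $R(\theta)$, there is a
solution $v\in H^m(2B)$ of $Lv=q$, linear in $q$, with $\tau^m\|v\|_{-\phi}\le\|q\|^*_{-\phi}$.
For each $\gamma$, each $0\le j<m$ and $x\in B$, it satisfies
\begin{equation}\label{e:graded}
\tau^m|\partial^\gamma\Delta^j\kappa_{1/\tau}*v(x)|\le
\tau^{|\gamma|+j}e^{\phi(x)}h_{\gamma j}(x)\|q\|^*_{-\phi}.
\end{equation}
Here $h_{\gamma j}$ is independent of $q$, and
$\int_Bh_{\gamma j}^2\lesssim e^{C\lambda}\tau^{d-2}$, with an extra factor $\log\tau$ if $j=m-1$.
\end{proposition}

\subsection{Fundamental solutions}

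For a unit vector $e$, let $a(\xi)=|\xi|^2-1+2ie\cdot\xi$. Its zero set $\Sigma$ is the unit
sphere of $e^\perp$. Let $\sum_j\beta(2^jt)=1$ be a smooth partition of unity on $(0,\infty)$ with
$\supp\beta\subset[1/2,2]$. We define $E_e$ by $\hat E_e=\sum_j\beta(2^j|a|)a^{-m}$. The
cancellation in $a^{-m}$ is essential here, as it is in \cite{JKL}.

\begin{lemma}\label{l:E}
For every $m\ge1$, this sum converges in ${\mathcal S}'$. If $\chi\in C_c^\infty$, $K\ge1$ and
$|\gamma|\le2m$, the Fourier transform of $\chi(\cdot/K)\partial^\gamma E_e$ is $O(K^m)$. If also
$\chi=0$ near the origin, then for every $n$,
\begin{equation}\label{e:E}
|(\chi(\cdot/K)E_e)^\wedge(\xi)|\lesssim K^m(1+K\dist(\xi,\Sigma))^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
Near $\Sigma$, use as coordinates $a\in{\bf C}$ and the nearest point of $\Sigma$. Integration in
$\arg a$ shows that $\beta(2^j|a|)a^{-m}$ annihilates polynomials in $a,\bar a$ of degree less
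than $m$. Taylor's theorem gives, for $j\ge10$,
\[
\Big|\int\beta(2^j|a|)a^{-m}\xi^\gamma\Phi\,d\xi\Big|\lesssim
4^{-j}\int_\Sigma\ \sup_{|a|\le2^{1-j}}\sum_{|\alpha|\le m}|\partial^\alpha\Phi| .
\]
This proves convergence. Take $\Phi=K^d\hat\chi(K(\xi_0-\cdot))$. The terms with
$2^j\ge2^{10}K$ then contribute $O(K^m(1+K\dist(\xi_0,\Sigma))^{-n})$ in total. The sum $b$ of
the other terms satisfies $|\xi^\gamma b|\lesssim K^m$, which gives the first bound. It also
satisfies $|\partial^\alpha b|\lesssim(K^{-1}+\dist(\xi,\Sigma))^{-m-|\alpha|}$. If $\chi$ vanishes
near $0$, then $\hat\chi$ is $\Delta^n$ of a Schwartz function, and integration by parts gives
\eqref{e:E}.
\end{proof}

For $\theta\ne0$, put $\tilde G_\theta(z)=|\theta|^{d-2m}E_{\theta/|\theta|}(|\theta|z)$ and
$G_\theta(z)=e^{-\theta\cdot z}\tilde G_\theta(z)$. Then $G_\theta$ is a fundamental solution of
$(-\Delta)^m$, and $(-\Delta)^jG_\theta$ is the corresponding kernel with $m-j$ in place of $m$.
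Away from the origin, $E_e(z)$ is smooth and depends only on $e\cdot z$ and $|z|$. This gives the
symmetry
\begin{equation}\label{e:sym}
\tilde G_\theta(z)=|\theta|^{d-2m}E_{z/|z|}(|z|\theta).
\end{equation}

\subsection{The weight and the parametrix}

Let $g=\mu_\tau^{mp}1_{2B}$, so that $\|g\|_1\le\|F\|_1$. Below, $\vartheta$ ranges over
$\lambda B$.

\begin{lemma}
There are $\psi$, with $\psi(0)=0$ and $|\nabla\psi|\le\lambda$, and a positive function $\nu$
such that $\pi_x(\vartheta)=\nu(\vartheta)e^{2\vartheta\cdot x-2\psi(x)}$ satisfies
\begin{equation}\label{e:marg}
\int\pi_x(\vartheta)\,d\vartheta=1\quad(x\in2B),\qquad
\int\pi_x(\vartheta)g(x)\,dx=\frac{\|g\|_1}{|\lambda B|}\quad(\vartheta\in\lambda B).
\end{equation}
\end{lemma}

\begin{proof}
Given $\psi$, define $\nu$ by the second equation and put
$\Psi(x)=\frac12\log\int\nu(\vartheta)e^{2\vartheta\cdot x}d\vartheta$. The continuous map
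$\psi\mapsto\Psi-\Psi(0)$ preserves the compact convex set of $\lambda$-Lipschitz functions on
$2\bar B$ which vanish at $0$. By Schauder's theorem it has a fixed point. For this $\psi$, the
integral $\int\pi_x\,d\vartheta$ is constant. Integrating against $g$ shows that the constant is $1$.
\end{proof}

For $\phi=\theta\cdot y+\psi$, define an operator on vector-valued $L^2(2B)$ by
\[
\cK{\bf q}(x)=\tau^me^{\phi(x)}\int\pi_x(\vartheta)\,
J\big(G_{\theta+\vartheta}*J^t(e^{-\phi}{\bf q})\big)(x)\,d\vartheta .
\]
We write $\cK=\sum_s\cK_s$ by inserting in the kernel a smooth dyadic partition of unity in
$x-y$. Here $8/\tau=s_0\le s\le8$. The first piece is supported where $|x-y|\le2s_0$, and the
others where $s/2\le|x-y|\le2s$.

\begin{lemma}\label{l:K}
We have $\|\cK_s\|\lesssim s^m$. For $s>s_0$,
\[
\tau^{-d}\int_{\mathcal A}|\cK_s(x,y)|^2\,d\theta\lesssim\tau^{d-2}s^{2m-2d}I(x,y),
\]
where $I\le s^{d-2}$. If $\lambda s\ge1$, then also
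\begin{equation}\label{e:I}
I(x,y)\le(\lambda s)^{-1/2}\Big(\lambda^2\int\pi_x\pi_y\,d\vartheta+\lambda^{2-d}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The definition of $\pi_x$ gives
\begin{equation}\label{e:hell}
e^{\phi(x)-\phi(y)}\pi_x(\vartheta)e^{-(\theta+\vartheta)\cdot(x-y)}
=\sqrt{\pi_x(\vartheta)\pi_y(\vartheta)} .
\end{equation}
Thus $\cK_s=\int\sqrt{\pi(\vartheta)}\,C_\vartheta\sqrt{\pi(\vartheta)}\,d\vartheta$, where
$C_\vartheta$ is a convolution operator. Lemma \ref{l:E}, with $K=|\theta+\vartheta|s$, gives
$\|C_\vartheta\|\lesssim s^m$. The first claim follows from the Cauchy--Schwarz inequality and
\eqref{e:marg}.

Now fix $x,y$ with $s/2\le|x-y|\le2s$. The function
$\int\pi_x(\vartheta)G_{\theta+\vartheta}(z)\,d\vartheta$ is polyharmonic for $z\ne0$. By interior
estimates and \eqref{e:hell}, $|\cK_s(x,y)|^2$ is at most a constant times the mean, over
$|z-(x-y)|<1/\tau$, of
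\[
\Big|\int h(\vartheta)\Gamma(\theta+\vartheta)\,d\vartheta\Big|^2,\qquad
h=\sqrt{\pi_x\pi_y}\,e^{\vartheta\cdot(x-y-z)},\quad
\Gamma(\theta)=\tau^m\chi(\theta/\tau)\tilde G_\theta(z).
\]
Here $\chi\in C_c^\infty(\R^d\setminus0)$ equals $1$ for $1/8\le|\theta|\le8$. Note that
$h\lesssim\sqrt{\pi_x\pi_y}$. Let $\Sigma_z$ be the sphere of radius $|z|$ in $z^\perp$. By
\eqref{e:sym} and \eqref{e:E} with $K=\tau|z|$,
\[
|\hat\Gamma(\xi)|\lesssim\tau^ds^{m-d}(1+\tau\dist(\xi,\Sigma_z))^{-d}.
\]
Hence $|\hat\Gamma|^2$ is at most $C\tau^{2d-2}s^{2m-2d}$ times the convolution of surface measure
on $\Sigma_z$ with $\tau^d(1+\tau|\xi|)^{-d-1}$. By Plancherel's theorem in $\theta$, it suffices
to prove the bounds claimed for $I$, up to constants, for the integral of $|\hat h|^2$ over an
arbitrary translate of $\Sigma_z$. The first bound follows from $\|h\|_1\lesssim1$.

For the second, put $t=(\lambda s)^{1/2}$. We have $\sqrt{\pi_x/\pi_y}=e^{\vartheta\cdot(x-y)+c}$
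with $c$ independent of $\vartheta$. Let $h_1$ be the part of $h$ where
$|\vartheta\cdot(x-y)+c|\le t$. Elsewhere $h\lesssim e^{-t}(\pi_x+\pi_y)$, so $h-h_1$ contributes
at most $Cs^{d-2}e^{-2t}\lesssim\lambda^{2-d}/t$. The function $h_1$ is supported in a box $P$
with one side $Ct/s$ parallel to $z$ and the other sides $2\lambda$. Each translate of the dual
box meets $\Sigma_z$ in a set of surface measure $O(\lambda^{2-d})$. Write $h_1=h_1\chi_P$ with a
smooth bump $\chi_P$ adapted to $P$. Then $|\hat h_1|^2\lesssim|\hat h_1|^2*|\hat\chi_P|$, so $h_1$
contributes at most $C|P|\lambda^{2-d}\|h_1\|_2^2\lesssim t^{-1}\lambda^2\int\pi_x\pi_y$.
\end{proof}

\subsection{Proof of Proposition \ref{p:carl}}

We first show that $W\cK W$ is the sum of an operator of norm at most $1/(2C_0)$ and an operator
of rank at most $R(\theta)$, where $R$ satisfies \eqref{e:R}.

Put $b=mp$, so that $b\ge\max(d,2m)$. For dyadic $\mu\ge1$, let
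$S_\mu=\{y\in2B:\mu\le\mu_\tau(y)<2\mu\}$. For $s>s_0$, consider the blocks
$1_{S_\mu}W\cK_sW1_{S_{\mu'}}$. Let $\mu_+$ and $\mu_-$ be the larger and the smaller of $\mu,\mu'$,
and put
\[
X=\mu\mu's^2,\qquad Y=\mu_+/\mu_- .
\]
By Lemma \ref{l:K}, the block has norm $O(X^{m/2})$, and
$\|W\cK_{s_0}W\|\lesssim\eta(\tau)^{1/p}$. Let $A^\flat$ be the sum of $W\cK_{s_0}W$ and the blocks
with $X\le\delta_0Y^{-\varepsilon/(4b)}$. Summing in $s$ and applying Schur's test in $\mu,\mu'$
gives $\|A^\flat\|\lesssim\eta(\tau)^{1/p}+\delta_0^{m/2}$. We fix $\delta_0$, and take
$\eta(\tau)$ small, so that $\|A^\flat\|\le1/(4C_0)$.

Let $A^\sharp$ be the sum of the other blocks and put $R(\theta)=16C_0^2\|A^\sharp\|_{HS}^2$. At
most $R(\theta)$ singular values of $A^\sharp$ exceed $1/(4C_0)$, which gives the decomposition.
The kernels of the blocks have boundedly overlapping supports, so to prove \eqref{e:R} we may add
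their squared Hilbert--Schmidt norms. The mean over $\mathcal A$ of one such term is at most a
constant times
\[
\tau^{d-2}X^{m-b}s^{2b-2d}\iint_{S_\mu\times S_{\mu'},\ |x-y|\approx s}g(x)g(y)I(x,y)\,dx\,dy .
\]
We integrate first in the variable which lies in $S_{\mu_-}$. The integral of $s^{2b-2d}g$ over the
part of $S_{\mu_-}$ in a ball of radius $2s$ is $O(\min(1,(\mu_-s)^b))$, and $(\mu_-s)^2=X/Y$. We
combine this with $I\le s^{d-2}$. When $\lambda s\ge1$ we may instead use \eqref{e:I} and both
equations in \eqref{e:marg}. The result is the bound
\[
(\tau/\lambda)^{d-2}\Big(\int_{S_{\mu_+}}g\Big)X^{m-b}
\min\big\{(\lambda s)^{d-2}\min(1,X/Y),\ (\lambda s)^{-1/2}\big\}.
\]
The minimum is at most $(X/Y)^\varepsilon\varpi(\lambda s)$. For $\lambda s\le1$ this is clear,
and for $\lambda s\ge1$ we take the geometric mean with weights $\varepsilon$ and $1-\varepsilon$.
Since $(\mu_+s)^2=XY$, we also have
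$\varpi(\lambda s)\le\varpi(\mu_+/\lambda)(Y\max(X,1/X))^{\varepsilon/2}$. For fixed $\mu,\mu'$,
the values of $X$ form a geometric progression, and
\[
\sum_{X>\delta_0Y^{-\varepsilon/(4b)}}X^{m-b+\varepsilon}\max(X,1/X)^{\varepsilon/2}\,
Y^{-\varepsilon/2}\lesssim Y^{-\varepsilon/4}.
\]
This is summable over dyadic $Y\ge1$. Finally,
$\sum_\mu\varpi(\mu/\lambda)\int_{S_\mu}g\lesssim\cE(\lambda,\tau)$, because
$\int_Qg\le\int_QF$ for each $Q$. This proves \eqref{e:R}.

For (a), let $w\in\tilde H^m$ and write $(-\Delta)^mw=J^t(We^{-\phi}{\bf q})$ as in section
\ref{s:not}. Since $w=G_{\theta+\vartheta}*(-\Delta)^mw$ for every $\vartheta$, we have
$\tau^mWe^\phi Jw=W\cK W{\bf q}$. Let $Z_\theta$ consist of those $w$ for which the finite rank
part annihilates $\bf q$. There $\tau^m\|w\|_\phi\le(2C_0)^{-1}\|\Delta^mw\|^*_\phi$, and (a)
follows from \eqref{e:V}.

For (b), write $q=J^t(We^{\phi}{\bf q})$ with $\|{\bf q}\|_2=\|q\|^*_{-\phi}$, and put
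\[
\cR q=\int G_{\theta+\vartheta}(-\,\cdot)*J^t\big(\pi(\vartheta)We^\phi{\bf q}\big)\,d\vartheta .
\]
Then $(-\Delta)^m\cR q=q$ and $\tau^mWe^{-\phi}J\cR q=(W\cK W)^t{\bf q}$. So on a closed subspace
$Z'$ of codimension at most $R(\theta)$, we have
$\tau^m\|\cR q\|_{-\phi}\le(2C_0)^{-1}\|q\|^*_{-\phi}$, and $V\cR$ has norm at most $1/2$. If
$\Pi$ is the orthogonal projection onto $Z'$, then $1+V\cR\Pi$ is invertible. Hence
$(1+V\cR)Z'$ has the same codimension as $Z'$. For $q=(1+V\cR)q'$ with $q'\in Z'$, we have
$\|q'\|^*_{-\phi}\le2\|q\|^*_{-\phi}$, and we take $v=\cR q'$.

To prove \eqref{e:graded}, put
$H_\theta=\tau^{m-|\gamma|-j}e^{\theta\cdot z}J\partial^\gamma\Delta^j\kappa_{1/\tau}*G_\theta$. By
the Cauchy--Schwarz inequality, \eqref{e:graded} holds with
\[
h_{\gamma j}(x)^2=e^{C\lambda}\int_{2B}\int W(y)^2\pi_y(\vartheta)
|H_{\theta+\vartheta}(y-x)|^2\,d\vartheta\,dy .
\]
By scaling, the integral of $|H_{\theta+\vartheta}|^2$ over $|z|\le8/\tau$ is
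$O(\tau^{d-2(m-j)})$. Its integral over $|z|\approx s\ge8/\tau$ is $O(\tau^{d-2}s^{2(m-j)-2})$.
This follows from interior estimates, Plancherel's theorem, and \eqref{e:E} with $m-j$ in place of
$m$. Summing over dyadic $s$ completes the proof. \qed

\subsection{Estimates without side conditions}

When $\lambda$ is comparable to $\tau$, no conditions are needed. We also require curved
weights. For a unit vector $e$ and $|y|\le1$, let
\[
\phi_e(y)=\frac{16\,e\cdot(4e-y)}{|4e-y|^2}-4=\frac{16}{|4e-y|^2}\Big(e\cdot y-\frac{|y|^2}4\Big).
\]
The first factor in the last expression lies between $1/2$ and $2$, and we have
\begin{equation}\label{e:phie}
\phi_e(y)\le\max(\tfrac12e\cdot y,\,2e\cdot y)-|y|^2/8,\qquad\phi_e(te)\ge t .
\end{equation}

\begin{corollary}\label{c:wolff}
Let $0<\delta<1/4$, and suppose that $\eta(\tau)$ is small in terms of $\delta$. Let $L$ be
admissible with majorant $F$, let $w\in\tilde H^m$, and let $x\in\R^d$.

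(a) If $\tau/2\le|\theta|\le2\tau$, then
\[
\|w\|_{\theta\cdot(y-x)-\delta\tau|y-x|}\le\|Lw\|^*_{\theta\cdot(y-x)+\delta\tau|y-x|}.
\]

(b) Suppose that $\supp w\subset\bar B(x,\rho)$, where $\rho\le512$ and $\tau\rho$ is large in
terms of $\delta$. If $\phi$ is a weight equal to $\tau\rho\,\phi_e((y-x)/\rho)$ on this ball, then
$\|w\|_\phi\preceq e^{C\delta\tau\rho}\|Lw\|^*_\phi$, with $C$ independent of $\delta$.
\end{corollary}

\begin{proof}
Take $\lambda=\delta\tau/2$. Since $\mu_\tau\le\eta(\tau)^{1/(mp)}\tau$, the right side of
\eqref{e:R} is as small as we wish. So there is $\theta'$ with $|\theta'-\theta|\le\delta\tau/2$
and $R(\theta')<1$. Then $Z_{\theta'}=\tilde H^m$, and (a) follows from
$|\psi(y)-\psi(x)|\le\lambda|y-x|$.

For (b), let $\Phi:B\to B(x,\rho)$ be a similarity followed by an inversion centered at
$x+4\rho e$, chosen to be onto. Then $\phi\circ\Phi$ is affine, with slope
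$\frac{16}{15}\tau\rho$. If $\jmath=|\det\Phi'|$, Kelvin's identity \cite[Chapter 6]{GGS} states
that
\[
\Delta^m(\jmath^{1/2-m/d}\,w\circ\Phi)=\jmath^{1/2+m/d}(\Delta^mw)\circ\Phi .
\]
We may discard the $f_{\alpha\beta}$ outside $B(x,\rho)$ without changing $Lw$. The substitution
then turns $L$ into an admissible operator with majorant
$1_{3B}+C\rho^{mp}1_B\,F\circ\Phi$. As $mp\ge d$, this majorant has bounded integral. Its integral
over a cube of side comparable to $1/(\tau\rho)$ is $O((\tau\rho)^{-d}+\eta(\tau))$. We apply (a)
to the new operator, with a parameter comparable to $\tau\rho$. The substitution changes the
norms by at most a power of $\tau$.
\end{proof}

\begin{corollary}\label{c:range}
An admissible operator $L$ is an isomorphism from $\tilde H^m$ onto the annihilator in
$\tilde H^{-m}$ of $\{u\in H^m(B):L^tu=0\text{ in }B\}$. For $w\in\tilde H^m$, the support of $w$
lies in the convex hull of $\supp Lw$.
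\end{corollary}

\begin{proof}
Corollary \ref{c:wolff}(a), for one value of $\tau$, gives $\|w\|_{H^m}\le C\|Lw\|_{H^{-m}}$. The
first claim follows, since $\tilde H^{-m}$ and $H^m(B)$ are dual to each other. If $Lw$ is
supported where $e\cdot(y-x)\le0$, take $\theta=\tau e$, let $\tau\to\infty$, and then let
$\delta\to0$. This shows that $w$ is supported in the same half-space.
\end{proof}

\section{From the bilinear form to an operator of finite order}\label{s:local}

From now on, $L_1=(-\Delta)^m+V_1$ and $L_2=(-\Delta)^m+V_2$ satisfy the hypotheses of
Theorem \ref{t:main}, and $F$ is a majorant of both. Let
\[
\cN=\{u\in H^m(2B):L_1u=0\text{ in }B\}.
\]
Solutions in $B$ restrict to solutions in $\Omega$. By \eqref{e:forms} and Corollary
\ref{c:range}, there is therefore a bounded linear map $T:\cN\to\tilde H^m$ with
\begin{equation}\label{e:T}
L_2Tu=(V_1-V_2)u,\qquad\supp Tu\subset\tfrac12\bar B .
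\end{equation}
The function $Su=u+Tu$ solves $L_2Su=0$ in $B$.

Call $x\in B$ \emph{regular} if $\sup_\rho\rho^{-d}\int_{B(x,\rho)}F<\infty$. Almost every point
is regular. At a regular point we define values of functions as limits of their convolutions with
$\kappa_\rho$. By Lemma \ref{l:taylor}, the values of $u$, $Su$, $Tu$ and their gradients exist
there for all $u\in\cN$. We put
$\cN_n(x)=\{u\in\cN:|u|_{x,\rho}=O(\rho^n)\text{ as }\rho\to0\}$.

\begin{theorem}\label{t:finite}
There is $n_0$ such that, for almost every $x\in B$, we have $Tu(x)=0$ for all $u\in\cN_{n_0}(x)$.
\end{theorem}

Let $\tau_0$ be a large power of two and put $\sigma_x=\kappa_{1/\tau_0}(\cdot-x)$. For
$\sigma\in L^2$, define
\[
[\sigma]_\phi=\sup\{|\langle\sigma,Tu\rangle|:u\in\cN,\ \|u\|_{-\phi}\le1\},
\]
using the norm with parameter $\tau_0$. We say that $q\in\tilde H^{-m}$ \emph{represents} $\sigma$
if $\langle q,u\rangle=\langle\sigma,Tu\rangle$ for $u\in\cN$. Every bounded extension of this
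functional to $H^m(2B)$ vanishes on functions which are zero in $B$, and so is a representative.
Thus $[\sigma]_\phi$ is the least value of $\|q\|_\phi^*$ over all representatives, and the minimizer
is linear in $\sigma$. By Corollary \ref{c:range}, the representatives form a coset of
$L_1^t\tilde H^m$.

\begin{lemma}\label{l:step}
There is $\delta>0$ with the following property for all large $\tau_0$. Let $\tau$ be a power of
two with $\tau_0^{2/5}\le\tau\le\tau_0/4$, and let $\delta^{-1}\log\tau_0\le N\le16\tau$. Then the
set of $x\in B$ for which
\[
[\sigma_x]_{4\tau|y-x|}\le e^N\quad\text{and}\quad[\sigma_x]_{\tau|y-x|/2}>e^{N/32}
\]
has measure at most $C\cE(\delta N,\tau)$.
\end{lemma}

\begin{proof}
Let $\delta\le2^{-7}$, $\lambda=\delta N$ and $\rho=32N/\tau$. In this proof, $a\lessapprox b$
means $a\le e^{C\delta N}b$ with $C$ independent of $\delta$, once $\tau_0$ is large in terms of
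$\delta$. This notation absorbs powers of $\tau_0$, constants depending on $\delta$, and the
factors $e^{\pm\psi}$ in Proposition \ref{p:carl}. In particular, it does not matter whether norms
are taken with parameter $\tau$ or $\tau_0$.

\emph{Step 1. Choice of directions.} Cover the unit sphere by finitely many caps of radius
$\delta/2$, and let $l_*=\lceil2\tau/\lambda\rceil$. By \eqref{e:R} and averaging, each cap contains
a vector $e$ for which there is $t_0\in[\tau/4,\tau/4+\lambda]$ such that, with $t_l=t_0+l\lambda$,
\begin{equation}\label{e:count}
n_e:=2\sum_{l=0}^{l_*}\big(R(t_le)+R(-t_le)\big)\le C_\delta(\tau/\lambda)^{d-1}\cE(\lambda,\tau).
\end{equation}
Note that $t_0\le\tau/2$ and $2\tau\le t_{l_*}\le3\tau$.

Fix such an $e$ and a hyperplane normal to it, and let $y_1$ be the signed distance to the
hyperplane in the direction $e$. Suppose that $x_1,\dots,x_n\in B$ are $5\rho$-separated points of
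the hyperplane, that $[\sigma_{x_j}]_{4\tau|y-x_j|}\le e^N$ for each $j$, and that $n>n_e$. In
Steps 2 and 3 we show that one of these points $x$ satisfies
\begin{equation}\label{e:good}
[\sigma_x]_{\tau e\cdot(y-x)+5\delta\tau|y-x|}\lessapprox1 .
\end{equation}

\emph{Step 2. A combination of the sources.} Let $q_j$ represent $\sigma_{x_j}$, with
$\|q_j\|^*_{4\tau|y-x_j|}\le e^N$. For $c\in{\bf C}^n$, put $\sigma=\sum c_j\sigma_{x_j}$ and
$q=\sum c_jq_j$. Let $g^l$ be the minimal representative of $\sigma$ for the weight $t_ly_1$, and
define $v^l\in\tilde H^m$ by $L_1^tv^l=q-g^l$. All of these are linear in $c$. Define
$Y_l\subset\tilde H^m$ so that $L_2Y_l$ is the orthogonal complement of $L_2Z_{-t_le}$ in
$L_2\tilde H^m$, for the norm $\|\cdot\|^*_{-t_ly_1}$. We impose the conditions
\begin{gather*}
\langle\sigma,Y_l\rangle=0\quad(0\le l\le l_*),\qquad v^l-v^{l+1}\in Z_{t_le}\quad(0\le l<l_*),\\
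v^l\in Z_{t_le}\quad(l=0,\ l_*).
\end{gather*}
These are at most $n_e$ linear conditions, so they have a solution with $\max|c_j|=1$.

Let $u\in\cN$, and let $w$ be the component of $Tu$ in $Z_{-t_le}$ along $Y_l$. Since
$n\lessapprox1$ and $\sigma$ is supported where $|y_1|\le1/\tau_0$, Proposition \ref{p:carl}(a) and
\eqref{e:T} give
\[
|\langle\sigma,Tu\rangle|=|\langle\sigma,w\rangle|\lessapprox\|L_2w\|^*_{-t_ly_1}
\le\|L_2Tu\|^*_{-t_ly_1}\lessapprox\|u\|_{-t_ly_1}.
\]
Hence $\|g^l\|^*_{t_ly_1}\lessapprox1$. Consecutive weights differ by $O(\lambda)$ on $2B$, and
$\|q\|^*_{t_ly_1}\lessapprox e^N$. Proposition \ref{p:carl}(a), applied to $L_1^t$, now yields
\[
\|v^l-v^{l+1}\|_{t_ly_1}\lessapprox1\quad(0\le l<l_*),\qquad
\|v^l\|_{t_ly_1}\lessapprox e^N\quad(l=0,\ l_*).
\]
Summing the first bounds shows that $v^{l_*}-v^0$ has norm $\lessapprox1$ on the layer
$|y_1|\le2/\tau$, where all these weights are bounded. Let $\chi_+$ be a cutoff which is $0$ for
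$y_1\le-1/\tau$ and $1$ for $y_1\ge1/\tau$. Put $v=\chi_+v^{l_*}+(1-\chi_+)v^0$ and
\[
g=q-L_1^tv=\chi_+g^{l_*}+(1-\chi_+)g^0-[L_1^t,\chi_+](v^{l_*}-v^0).
\]
For the weight $\Theta=\tau\max(y_1/2,\,2y_1)$, we obtain
\begin{equation}\label{e:vg}
\|v\|_\Theta\lessapprox e^N,\qquad\|g\|^*_\Theta\lessapprox1 .
\end{equation}

\emph{Step 3. Isolating one source.} We may assume $c_1=1$, and we take $x=x_1$ as the origin.
Observe that
\begin{equation}\label{e:far}
\Theta\le4\tau|y-x_j|-N\quad\text{where }|y-x_j|\ge\rho/2 .
\end{equation}
We claim that $v$ has norm $\lessapprox1$, for the weight $\tau y_1$, on each ball $B(z,2/\tau)$
with $2\rho\le|z|\le3\rho$.

If $z$ is at distance at least $\rho/16$ from the hyperplane, then $\tau y_1\le\Theta-N+C$ on this
ball, and the claim follows from \eqref{e:vg}. Otherwise, let $z'$ be the projection of $z$ onto
the hyperplane. Let $\phi=\tau\rho\,\phi_e((y-z')/\rho)$ on $B(z',\rho)$, and let $\chi'$ be a cutoff
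supported in this ball and equal to $1$ on $B(z',\rho/2)$. We have
\[
L_1^t(\chi'v)=\chi'q-\chi'g+[L_1^t,\chi']v .
\]
The ball $B(z',\rho)$ is at distance at least $\rho/2$ from every $x_j$. By \eqref{e:phie},
$\phi\le\Theta$ on this ball, and $\phi\le\Theta-N$ on $\supp\nabla\chi'$. So \eqref{e:vg} and
\eqref{e:far} give $\|L_1^t(\chi'v)\|^*_\phi\lessapprox1$. Corollary \ref{c:wolff}(b) then gives
$\|\chi'v\|_\phi\lessapprox1$. By the second inequality in \eqref{e:phie}, $\phi\ge\tau y_1-C$ on
$B(z,2/\tau)$, and the claim follows.

Now let $\chi$ be a cutoff equal to $1$ for $|y|\le2\rho$ and to $0$ for $|y|\ge3\rho$. Then
$\sigma_x$ is represented by
\[
q_1-L_1^t(\chi v)=(1-\chi)q_1-\sum_{j>1}c_j\chi q_j+\chi g-[L_1^t,\chi]v .
\]
The weight $\tau y_1+5\delta\tau|y|$ is at most $4\tau|y|-N$ on $\supp(1-\chi)$. On $\supp\chi$ it
is at most $\tau y_1+C\delta N\le\Theta+C\delta N$. By \eqref{e:far}, \eqref{e:vg} and the claim, each
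of the four terms has norm $\lessapprox1$ for this weight. This proves \eqref{e:good}.

Consider the set of $x\in B$ which satisfy $[\sigma_x]_{4\tau|y-x|}\le e^N$ but not \eqref{e:good},
with the constant just obtained. It is measurable, since both quantities are continuous in $x$.
Its intersection with each hyperplane normal to $e$ is covered by at most $n_e$ balls of radius
$5\rho$. Since $\rho\tau/\lambda=32/\delta$, it follows from \eqref{e:count} that the set has measure
at most $C_\delta\cE(\lambda,\tau)$.

\emph{Step 4. Combining the directions.} Suppose that \eqref{e:good} holds at $x$ for all the
vectors $e_1,e_2,\dots$ chosen in Step 1. Again we take $x$ as the origin. Let $q^j$ be the
corresponding minimal representatives, and write $q^j=q^1+L_1^tw^j$. If $|e_j-e_k|\le4\delta$,
Corollary \ref{c:wolff}(a) gives
\[
\|w^j-w^k\|_{\tau e_j\cdot y-\delta\tau|y|}\lessapprox1 .
\]
Any two of the directions are joined by a chain of such neighbors. So all the differences
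$w^j-w^k$ have norm $\lessapprox1$ on $B(0,2/\tau)$. Choose a partition of unity $\chi_j$, with
$|\partial^\alpha\chi_j|\le C_\delta\tau^{|\alpha|}$, such that $\chi_j$ is supported where
$|y|\le1/\tau$ or $|y/|y|-e_j|\le2\delta$. Since $\sum_j[L_1^t,\chi_j]=0$, the function $\sigma_x$ is
represented by
\[
q^1+L_1^t\Big(\sum_j\chi_jw^j\Big)=\sum_j\chi_jq^j+\sum_{j,k}\chi_k[L_1^t,\chi_j](w^j-w^k).
\]
The terms in which $e_j,e_k$ are not neighbors are supported where $|y|\le1/\tau$. On
$\supp\chi_j$, we have $\tau|y|/2\le\tau e_j\cdot y-\delta\tau|y|+2$. Hence
$[\sigma_x]_{\tau|y-x|/2}\le e^{C\delta N}$. We choose $\delta$ with $C\delta\le1/32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
Put $\tau_j=8^{-j}\tau_0$ and $N_j=4\cdot32^{-j}\tau_0$. Let $j_*$ be the first index with
$\delta N_j<\log\tau_0$. For large $\tau_0$ we have $32^{j_*}\le\tau_0$, and so
$\tau_{j_*}\ge\tau_0^{2/5}$. Since $T$ is bounded, $[\sigma_x]_{\tau_0|y-x|}\le e^{N_0}$ for all
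$x\in B$. Apply Lemma \ref{l:step} with $\tau=\tau_j/4$ and $N=N_j$ for each $j<j_*$. We find that
\begin{equation}\label{e:poly}
[\sigma_x]_{\tau_0^{2/5}|y-x|}\le\tau_0^{1/\delta}
\end{equation}
outside a set of measure at most
\[
C\int F\sum_{j<j_*}\varpi(r_j)\,dy,\qquad r_j=\frac{\mu_{\tau_j/4}}{\delta N_j}.
\]
The dyadic cubes are nested and $mp\ge d$, so $\mu_{\tau/8}\ge\mu_\tau/8$. Thus $r_{j+1}\ge4r_j$.
Also $r_j\le\mu^*/\log\tau_0$, where $\mu^*=\sup_\tau\mu_\tau$ is finite almost everywhere. The sum
is therefore at most $C\min(1,\mu^*/\log\tau_0)^\varepsilon$, and the integral tends to zero by
dominated convergence.

It follows that almost every regular $x$ satisfies \eqref{e:poly} for arbitrarily large $\tau_0$.
For such $x$ and $\tau_0$, and $u\in\cN_n(x)$, we obtain
$|\langle\sigma_x,Tu\rangle|\le C_u\tau_0^{1/\delta+m+2(m-n)/5}$. Choose $n=n_0$ to make the
exponent negative, and let $\tau_0\to\infty$.
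\end{proof}

\section{Constructing CGO solutions}\label{s:cgo}

We now reduce the order of $T$ to zero. For a large power of two $\tau$, put
$M=(\log\tau)^{1/2}$, $\Lambda=M^{3/2}$ and $\lambda=\log\log M$. Since $\lambda\to\infty$,
\eqref{e:R} provides $\theta=te$, with $|e|=1$ and $\tau\le t\le2\tau$, such that
\[
R(\theta)+R(\theta+\Lambda e)+R(\theta-\Lambda e)+R(-\theta)=o(\tau^{d-2}).
\]
Let $\Xi$ be the set of points $\xi$ of a unit cubic lattice in $e^\perp$ with
$t\le|\xi|\le t+d$. Then $\#\Xi\approx\tau^{d-2}$. For $\xi\in\Xi$, $0\le l<m$, and $c$ a multiple
of $1/M$ with $|c|\le2$, put $y_1=e\cdot y-c$ and
\[
u^0_\xi=(My_1)^le^{\zeta\cdot y},\qquad\zeta=|\xi|e+i\xi .
\]
These functions are polyharmonic. Where $|y_1|\le2/M$, they satisfy
\begin{equation}\label{e:u0}
|\partial^\gamma\Delta^ju^0_\xi|\lesssim\tau^{|\gamma|+j}M^je^{\theta\cdot y}.
\end{equation}
When evaluating at a point $x$, we always take $c$ nearest to $e\cdot x$.

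\begin{proposition}\label{p:cgo}
For each $l$ and $c$, there are $u_\xi\in\cN$, $\xi\in\Xi$, such that the function
\[
\frac{e^{-2\theta\cdot x}}{\#\Xi}\sum_{\xi\in\Xi}\bigg(
\frac{|Tu_\xi(x)|^2+|u_\xi|^2_{x,1/\tau}}{\tau}
+\sum_{|\gamma|\le n_0,\ j<m}
\frac{|\partial^\gamma\Delta^j\kappa_{1/\tau}*(u_\xi-u_\xi^0)(x)|^2}{(\tau^{|\gamma|+j}M^j)^2}\bigg)
\]
tends to zero in $L^1(B)$ as $\tau\to\infty$.
\end{proposition}

\begin{proof}
For $a\in\ell^2(\Xi)$, put $u^0(a)=\sum a_\xi u^0_\xi$. The map
$a\mapsto We^{-\theta\cdot y}Ju^0(a)$ into $L^2(2B)$ has squared Hilbert--Schmidt norm
$O(M^{2m-2}\#\Xi)$. If we restrict to the slab $|y_1|\le2/M$, this improves to $O(M^{-1/2}\#\Xi)$,
because $\|W\|_{L^4(2B)}\lesssim1$. So on a subspace of codimension $o(\#\Xi)$, the two maps have
norms at most $M^m$ and $M^{-1/8}$, respectively.

Write $V_1=V^{-1}+V^0+V^1$ by restricting the $f_{\alpha\beta}$ to the sets $y_1<-1/M$,
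$|y_1|\le1/M$ and $y_1>1/M$. Put $\phi_\iota=\theta\cdot y+\iota\Lambda y_1$ for $\iota=-1,0,1$. On
our subspace, \eqref{e:V} gives
\[
\|V^0u^0(a)\|^*_{-\phi_0}\lesssim\tau^mM^{-1/8}|a|,\qquad
\|V^{\pm1}u^0(a)\|^*_{-\phi_{\pm1}}\lesssim\tau^mM^me^{-\Lambda/M}|a| .
\]
After $o(\#\Xi)$ further conditions on $a$, Proposition \ref{p:carl}(b), with slope
$\theta+\iota\Lambda e$, provides solutions of $L_1v^\iota=-V^\iota u^0(a)$. Then
$u(a)=u^0(a)+\sum v^\iota$ lies in $\cN$. We also require $Tu(a)\in Z_{-\theta}$. Let $\Pi$ be the
orthogonal projection onto the resulting subspace, whose codimension is $o(\#\Xi)$ uniformly in
$c$. We put $u_\xi=u(\Pi{\bf 1}_\xi)$, where ${\bf 1}_\xi$ is the standard basis vector.

By Proposition \ref{p:carl}, \eqref{e:T} and \eqref{e:V}, we have
$\|u_\xi\|_{-\theta\cdot y}+\|Tu_\xi\|_{-\theta\cdot y}\le e^{C\Lambda}$. There are $O(M)$ values of
$c$, and $Me^{C\Lambda}=o(\tau)$. This takes care of the first fraction.

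For the second, write $u_\xi-u^0_\xi=\sum v^\iota-u^0((1-\Pi){\bf 1}_\xi)$. The functions
$e^{i\xi\cdot y}$ are orthogonal on cubes of side $2\pi$ in each hyperplane normal to $e$. By
\eqref{e:u0}, the contribution of the last term to the integral over $|y_1|\le1/(2M)$ is at most
$C(M\#\Xi)^{-1}\operatorname{rank}(1-\Pi)=o(1/M)$. The sum over $c$ is $o(1)$.

Finally, fix $x$ in this thinner slab. There $\phi_\iota(x)\le\theta\cdot x+|\iota|\Lambda/(2M)$. By
\eqref{e:graded}, the linear functional
\[
a\mapsto e^{-\theta\cdot x}\tau^{-|\gamma|-j}M^{-j}\,\partial^\gamma\Delta^j\kappa_{1/\tau}*v^\iota(x)
\]
on the range of $\Pi$ has norm $O(e^{C\lambda}M^{-j-1/8}h_{\gamma j}(x))$. The sum of the squared
moduli of its values at the vectors $\Pi{\bf 1}_\xi$ is its squared norm. The function
$h_{\gamma j}$ does not depend on $c$. Since $m\ge2$ and $\log\tau=M^2$, we have
$\int_Bh_{\gamma j}^2\lesssim e^{C\lambda}M^{2j}\#\Xi$. So the $v^\iota$ contribute
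$O(e^{C\lambda}M^{-1/4})=o(1)$.
\end{proof}

\begin{theorem}\label{t:zero}
For all $u,u'\in\cN$, we have $u'\,Tu=u\,Tu'$ almost everywhere.
\end{theorem}

\begin{proof}
Pass to a sequence of $\tau$ along which the functions in Proposition \ref{p:cgo} tend to zero
almost everywhere, for every $l$, and $e$ converges to some $e_\infty$. Let $x$ be a regular point
at which this convergence and Theorem \ref{t:finite} hold. It suffices to show that
$u\mapsto Tu(x)$ vanishes on $\cN_1(x)=\{u\in\cN:u(x)=0\}$.

Otherwise, there is $n$ with $1\le n<n_0$ such that this functional vanishes on $\cN_{n+1}(x)$ but
not on $\cN_n(x)$. Lemma \ref{l:func} gives an operator $P(\partial)=\sum_{j<m}\sum_rP_{rj}(\partial)\Delta^j$ of
order exactly $n$, with $P_{rj}$ harmonic and homogeneous of degree $r$, such that
\begin{equation}\label{e:approx}
|Tu(x)-P(\partial)\kappa_{1/\tau}*u(x)|\lesssim\tau^{n-m+1/2}|u|_{x,1/\tau},\qquad u\in\cN .
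\end{equation}
Among the pairs with $P_{rj}\ne0$, choose the one which maximizes $r+j$, and then $j$. Some such
pair has $r+2j=n$, so the chosen pair has $r+j\ge\max(1,n-m+1)$. Take $l=j$. By \eqref{e:u0},
\[
P(\partial)u^0_\xi(x)=e^{\zeta\cdot x}\big(j!\,(2|\xi|M)^jP_{rj}(\zeta)+o(\tau^{r+j}M^j)\big).
\]
Insert $u=u_\xi$ in \eqref{e:approx} and divide by $\tau^{r+j}M^je^{\theta\cdot x}$. Proposition
\ref{p:cgo} shows that the mean of $|P_{rj}(e+i\xi/|\xi|)|^2$ over $\Xi$ tends to zero. A cap of
fixed radius contains a proportion of the directions $\xi/|\xi|$ which is bounded below. Hence
$P_{rj}(e_\infty+i\omega)=0$ for all unit vectors $\omega\perp e_\infty$.

Take $e_\infty$ as the first coordinate vector, and divide to write
$P_{rj}(\zeta)=(\zeta\cdot\zeta)P_2(\zeta)+\zeta_1P_1(\zeta')+P_0(\zeta')$. The homogeneous
polynomials $P_0$ and $P_1$ have opposite parity, and $P_0(i\omega)+P_1(i\omega)=0$. So both vanish.
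A nonzero harmonic polynomial is not divisible by $\zeta\cdot\zeta$, and we have a contradiction.
\end{proof}

\section{Uniqueness}\label{s:uniq}

\subsection{Proof of Theorem \ref{t:main}}

\begin{lemma}\label{l:runge}
Let $\eta>0$. If $\rho$ is small in terms of $\eta$ and $\bar B(x,\rho)\subset B$, there is a linear
map $P\mapsto u_P$ from the polynomials of degree less than $2m$ to $\cN$, with
$|u_P-P|_{x,\rho}\le\eta|P|_{x,\rho}$.
\end{lemma}

\begin{proof}
When $B(x,\rho)$ is rescaled to unit size, the $L^p$ norms of the $f_{\alpha\beta}$ become
$O((\int_{B(x,\rho)}F)^{1/p})$, which is uniformly small. By \eqref{e:sob} and the Lax--Milgram
lemma, there is a solution in $P+H_0^m(B(x,\rho))$ which satisfies the estimate with $\eta/2$. It
remains to see that $\cN$ is dense in the space of $H^m$ solutions on $B(x,\rho)$. Suppose that
$q\in H^{-m}$ is supported in $\bar B(x,\rho)$ and annihilates $\cN$. By Corollary \ref{c:range},
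$q=L_1^tv$ with $v$ supported in $\bar B(x,\rho)$. So $q$ annihilates every solution on that ball.
\end{proof}

\begin{proposition}\label{p:T0}
We have $T=0$.
\end{proposition}

\begin{proof}
We first show that, for $u\in\cN$,
\begin{equation}\label{e:grad}
u\nabla Tu=(Tu)\nabla u\quad\text{almost everywhere.}
\end{equation}
Take a regular point as the origin, and use the notation of Lemma \ref{l:taylor}. If
$u_P\in\cN_{2m}$, then \eqref{e:t2} gives $|P|_{0,\rho}\lesssim(\eta+\rho^m)|P|_{0,\rho}$. For small
$\eta$ and $\rho$, this forces $P=0$. Thus the codimension of $\cN_{2m}$ in $\cN$ is at least the
dimension of the space of polynomials of degree less than $2m$. The map $u\mapsto u^{[k]}$ is
injective on $\cN_k/\cN_{k+1}$. Hence, for $k<2m$, it maps $\cN_k$ onto the homogeneous polynomials
of degree $k$.

Choose $u'\in\cN$ with $u'(0)=1$. Let $b_0+b_1\cdot y$ be the quotient, to first order, of the Taylor
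polynomials of $Su'$ and $u'$. Let $u\in\cN_k$. By Theorem \ref{t:zero}, $u'Su=uSu'$. Comparing the
lowest order terms in the expansions \eqref{e:t3} shows that $|Su|_{0,\rho}=O(\rho^k)$. Since
$m\ge2$, these expansions also include the terms of degree $k+1$, and we find
\[
(Su)^{[k]}=b_0u^{[k]},\qquad(Su)^{[k+1]}=b_0u^{[k+1]}+(b_1\cdot y)u^{[k]} .
\]
The polynomials $u^{[k]}$, $u^{[k+1]}$ and $(Su)^{[k+1]}$ are polyharmonic, so
\[
0=\Delta^m\big((b_1\cdot y)u^{[k]}\big)=2m\,b_1\cdot\nabla\Delta^{m-1}u^{[k]} .
\]
Taking $k=2m-1$ and $u^{[k]}=y_j^{2m-1}$ for each $j$ gives $b_1=0$. The case $k=0$ now gives
\eqref{e:grad}.

Let $U$ be the union of the sets $\{Tu\ne0\}$ as $u$ runs over a countable dense subset of $\cN$.
By Theorem \ref{t:zero}, $1_Uu=1_{\{Tu\ne0\}}u$ almost everywhere, for every $u\in\cN$. On almost
every line parallel to a coordinate axis, $u$ and $Tu$ are absolutely continuous. By
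\eqref{e:grad}, $Tu/u$ is constant on each interval of the line where $u\ne0$. It follows that
$1_Uu\in H^1(B)$ and $|\nabla(1_Uu)|\le|\nabla u|$.

Take $u=u_P$ from Lemma \ref{l:runge}, with $P=1$. Poincar\'e's inequality shows that $1_U$ is
within $C\eta$ of a constant in the $L^2$ mean on $B(x,\rho)$. So, for all small $\rho$, the ratio
$|U\cap B(x,\rho)|/|B(x,\rho)|$ never equals $1/2$ when $|x|<1-\rho$. The ratio is continuous in $x$,
and by \eqref{e:T} it vanishes for $|x|>1/2+\rho$. Thus it is always less than $1/2$. The Lebesgue
density theorem gives $|U|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:T0} and \eqref{e:T}, $(V_1-V_2)u=0$ for all $u\in\cN$. So for
$g\in H^m(\R^d)$, the distribution $(V_1-V_2)^tg$ annihilates $\cN$. By Corollary \ref{c:range},
\[
(V_1-V_2)^tg=L_1^t{\mathcal M}g ,
\]
where ${\mathcal M}g\in\tilde H^m$ is supported in the convex hull of $\supp g$. The operator
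${\mathcal M}:H^m\to H^m$ is compact, because $(V_1-V_2)^t:H^m\to H^{-m}$ is compact.

The Schwartz kernel of $\mathcal M$ is supported on the diagonal. Hence, for $g,g'\in C_c^\infty$,
\[
\xi\mapsto\langle{\mathcal M}(ge^{i\xi\cdot y}),\,g'e^{-i\xi\cdot y}\rangle
\]
is a polynomial. As $|\xi|\to\infty$, compactness gives
$\|{\mathcal M}(ge^{i\xi\cdot y})\|_{H^m}=o(|\xi|^m)$, while
$\|g'e^{-i\xi\cdot y}\|_{H^{-m}}=O(|\xi|^{-m})$. The polynomial tends to zero at infinity, so it is
zero. Thus ${\mathcal M}=0$ and $V_1=V_2$. We apply $V_1-V_2$ to the monomials of degree
$0,1,\dots,m$ in turn. Since the coefficients are symmetric, this gives $A_1^{(k)}=A_2^{(k)}$ for
each $k$.
\end{proof}

\subsection{Further questions}

The proof gives neither a stability estimate nor a reconstruction procedure. It does not treat
terms of order greater than $m$, for which \eqref{e:V} fails, and the count in Proposition
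\ref{p:carl} uses $d\ge3$. As in \cite{BFG}, the coefficients are distributions on $\R^d$
supported in $\bar\Omega$. Other kinds of behavior at the boundary remain to be studied.

\appendix
\section{Taylor expansions at regular points}\label{s:app}

The results here are versions of the expansion of Bers \cite{Bers}, proved by the usual Campanato
iteration. Let $0$ be a regular point for a majorant of an admissible operator $L$, and let $\cN$ be
a linear space of $H^m$ solutions of $Lu=0$ in a fixed neighborhood of $0$. Write
$|u|_\rho=|u|_{0,\rho}$, $\cN_k=\cN_k(0)$ and $c_\gamma(u,\rho)=\partial^\gamma\kappa_\rho*u(0)$.
Constants, and the small radius $\rho_0$, may depend on the point and on the orders considered.

\begin{lemma}\label{l:taylor}
We have $\cN_0=\cN$. For $u\in\cN_k$ there is a polynomial
$\cP_ku=u^{[k]}+\dots+u^{[k+m-1]}$, linear in $u$, with $u^{[j]}$ polyharmonic and homogeneous of
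degree $j$, such that for $t\le\rho\le\rho_0$,
\begin{align}
|u|_t&\lesssim(t/\rho)^k|u|_\rho,\label{e:t1}\\
|c_\gamma(u,\rho)-\partial^\gamma\cP_ku(0)|&\lesssim\rho^{m-|\gamma|}|u|_\rho,\qquad|\gamma|<k+m,\label{e:t2}\\
|u-\cP_ku|_\rho&\lesssim\rho^{k+m-1/2}|u|_{\rho_0}.\label{e:t3}
\end{align}
Moreover, $|u^{[k]}|_1\lesssim\rho^{-k}|u|_\rho$, and $u\in\cN_{k+1}$ if and only if $u^{[k]}=0$.
\end{lemma}

\begin{proof}
Let $h_\rho$ be the polyharmonic function with $u-h_\rho\in H_0^m(B(0,\rho))$. Since $0$ is regular,
the energy estimate and \eqref{e:sob} give $|u-h_\rho|_\rho\lesssim\rho^m|u|_\rho$. Hence
\begin{equation}\label{e:ca}
|c_\gamma(u,t)-\partial^\gamma h_\rho(0)|\lesssim\rho^{m-|\gamma|}|u|_\rho,\qquad\rho/2\le t\le\rho .
\end{equation}
Let $Q$ be a polyharmonic polynomial and $K\ge-1$. Apply interior estimates and Taylor's theorem to
$h_\rho-Q$. For a small fixed $\epsilon>0$, we obtain
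\begin{equation}\label{e:cb}
|u-Q|_{\epsilon\rho}\le\tfrac12\epsilon^{K+1/2}|u-Q|_\rho+C\rho^m|u|_\rho
+C\sum_{|\gamma|\le K}\rho^{|\gamma|}|c_\gamma(u,\rho)-\partial^\gamma Q(0)| .
\end{equation}
Let $({\rm D}_k)$ be the statement that $|u|_t\lesssim(t/\rho)^{k-1/2}|u|_\rho$ for
$t\le\rho\le\rho_0$. Iterating \eqref{e:cb} with $K=-1$ and $Q=0$ shows that every solution satisfies
$({\rm D}_0)$.

Suppose that $u$ satisfies $({\rm D}_k)$. Summing \eqref{e:ca} over dyadic radii shows that
$c_\gamma(u,t)$ converges as $t\to0$, for $|\gamma|<k+m$. The limits define $\cP_ku$, and
\eqref{e:t2} holds. They are also the limits of $\partial^\gamma h_t(0)$, so each $u^{[j]}$ is
polyharmonic. Since $|c_\gamma(u,t)|\lesssim t^{-|\gamma|}|u|_t$, the limits vanish for
$|\gamma|<k$, and $|u^{[k]}|_1\lesssim\rho^{-k}|u|_\rho$. Now take $K=k$ and $Q=0$ in \eqref{e:cb}, and
use \eqref{e:t2}. After decreasing $\rho_0$, iteration gives
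\[
|u|_t\lesssim t^k|u^{[k]}|_1+(t/\rho)^{k+1/2}|u|_\rho .
\]
This proves \eqref{e:t1}, and it proves $({\rm D}_{k+1})$ when $u^{[k]}=0$. Iterating \eqref{e:cb}
with $K=k+m-1$ and $Q=\cP_ku$ gives \eqref{e:t3}. Since $u\in\cN_{k+1}$ implies $u^{[k]}=0$, the
lemma follows by induction on $k$.
\end{proof}

\begin{lemma}\label{l:func}
Let $\ell$ be a linear functional on $\cN$ which vanishes on $\cN_{n+1}$ but not on $\cN_n$. There is
an operator $P(\partial)=\sum_{j<m}\sum_rP_{rj}(\partial)\Delta^j$ of order exactly $n$, with $P_{rj}$ a
harmonic polynomial homogeneous of degree $r$, such that
\[
|\ell(u)-P(\partial)\kappa_\rho*u(0)|\lesssim\rho^{m-n-1/2}|u|_\rho,\qquad u\in\cN,\ \rho\le\rho_0 .
\]
\end{lemma}

\begin{proof}
For $k\le n$, choose a complement $X_k$ of $\cN_{k+1}$ in $\cN_k$. It is finite dimensional, and
$|z^{[k]}|_1$ is a norm on it. For $z=\sum z_k$ with $z_k\in X_k$, let $\cP z$ be the part of
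$\sum\cP_kz_k$ of degree at most $n$. The map $\cP$ is triangular, and hence injective. So there is a
polynomial $P$ of degree at most $n$ with $P(\partial)\cP z(0)=\ell(z)$ for all such $z$. Expand $P$ in
terms of harmonic polynomials and powers of $\zeta\cdot\zeta$. Since $\cP z$ is polyharmonic, we may
drop the terms with $j\ge m$. The degree of $P$ is exactly $n$, because $\ell\ne0$ on $X_n$.

Given $u\in\cN$, write $u=z_0+\dots+z_n+u'$ with $z_k\in X_k$ and $u'\in\cN_{n+1}$. Apply Lemma
\ref{l:taylor} to $u-z_0-\dots-z_{k-1}\in\cN_k$ for $k=0,1,\dots,n$ in turn. This gives
$|z_k|_{\rho_0}\lesssim\rho^{-k}|u|_\rho$ and then, by \eqref{e:t1}, $|z_k|_\rho\lesssim|u|_\rho$. Thus
also $|u'|_\rho\lesssim|u|_\rho$. We use \eqref{e:t3} for each $z_k$ and \eqref{e:t2} for $u'$ to obtain
\[
|c_\gamma(u,\rho)-\partial^\gamma\cP z(0)|\lesssim\rho^{m-|\gamma|-1/2}|u|_\rho,\qquad|\gamma|\le n .
\]
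Since $\ell(u)=\ell(z)$, the lemma follows.
\end{proof}

\end{document}
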